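\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={7in,9in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fo}{F^{\circ}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A linear normal form for entropy]{A Linear Normal Form for the Entropy of Polynomial and Blaschke-Type Multimodal Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topological entropy as a function on two parameter spaces: real polynomials of any degree with real critical points, and the Blaschke-type multimodal circle maps of de Faria, de Melo, Salom\~ao and Vargas. We prove that, after a homeomorphic change of parameters and up to an arbitrarily small uniform error, the exponential of the entropy is an explicit affine function of the critical values, cut off at $1$. The change of parameters straightens all level sets at once and preserves the multiplicities of the critical points. The proof combines a Thurston-type operator for maps with infinite critical orbits with the topological characterization of Euclidean space. It does not use density of hyperbolicity.
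\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One asks two things of a family of model maps: that it contain every combinatorial type, and that the types be arranged in its parameter space in a simple way. With one parameter the second point is classical. The rotation number is monotone along the standard families of circle diffeomorphisms, and the topological entropy is monotone along the quadratic family \cite{MTh}. A continuous monotone function is a uniform limit of strictly monotone ones, so in both cases the invariant is a coordinate on the parameter space, up to an arbitrarily small error.

With several parameters no such description has been available. In 1992, Milnor \cite{Mi} proposed as a substitute that the level sets of the entropy, the \emph{isentropes}, should be connected. This was proved for cubic polynomials by Milnor and Tresser \cite{MTr}, and in all degrees by Bruin and van Strien \cite{BS1}, with a second proof by Kozlovski \cite{Ko}. The general case rests on the rigidity theorem of \cite{KSS}. These results concern one level set at a time, and the level sets are complicated: they need not be locally connected, and the entropy is not monotone in the individual critical values \cite{BS2}. On the circle, de Faria, de Melo, Salom\~ao and Vargas \cite{FMSV} recently introduced a family of Blaschke-type products and showed that it realizes the post-critically finite combinatorics of prescribed type.

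In this paper we show that the one-parameter picture holds in every dimension, for polynomials and for Blaschke-type products. Up to an arbitrarily small error, the entropy function of either family is topologically equivalent to that of the family of piecewise linear maps of constant slope, whose isentropes of positive entropy are parallel hyperplanes. Milnor and Thurston \cite{MTh} attach to each single map of positive entropy a map of constant slope with the same entropy. This assignment is neither continuous nor injective, and Kozlovski \cite{Ko} makes it continuous by passing to a quotient. Our theorem says that, if a small error in the entropy is allowed, one can have a homeomorphism of the parameter spaces themselves.

Several ideas are borrowed. The pull-back operator is Thurston's \cite{DH}, used for real maps as in \cite{MS,FMSV}. Pulling back along a finite set which is not forward invariant is the idea behind A.~Epstein's deformation spaces, and the study of quadratic differentials on degenerating marked spheres goes back to \cite{DH}. Changing the entropy monotonically by cutting off the graph is the principle of the stunted sawtooth maps of \cite{MTr}. The new points on the dynamical side are to mark \emph{preimages} of the critical points, to let the critical values be carried along by an extremal quasiconformal map, and to prove that the dilatation then tends to $1$ for every combinatorics.

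\section{Definitions and main results}

We treat the two families side by side. The phase space $I$ is $[0,1]$ in the first case and $\R/\Z$ in the second. Circle maps are identified with their lifts, and $h(g)$ denotes the topological entropy of $g:I\to I$.

\begin{defi}[Polynomials]\label{def:pol}
Fix $b\ge1$ and $v_0,v_{b+1}\in\{0,1\}$ with $v_{b+1}\equiv v_0+b+1 \pmod 2$. Let
\[
V=W=\{v\in[0,1]^b:\ (-1)^{i+v_0}(v_{i+1}-v_i)\ge0 \text{ for } 0\le i\le b\}.
\]
For $v\in V$, let $f_v$ be the real polynomial of degree $b+1$ with $f_v(0)=v_0$ and $f_v(1)=v_{b+1}$ whose critical points $0\le c_1\le\dots\le c_b\le1$ satisfy $f_v(c_i)=v_i$.
\end{defi}

\begin{defi}[Blaschke-type products]\label{def:bl}
Fix $m\ge1$, $d\in\Z$ and integers $k_1,\dots,k_m\ge2$ such that $k_0:=d+\sum_{j\ge1}k_j>m$. Put $b=2m$, $v_{b+1}=v_1+d$, and
\begin{align*}
V&=\{v\in\R^{b}:\ 0\le v_{2j-1}-v_{2j}\le k_j-1 \text{ and } v_{2j}\le v_{2j+1} \text{ for } 1\le j\le m\},\\
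W&=\{v\in V:\ \lceil v_{2j-1}\rceil-\lfloor v_{2j}\rfloor\le k_j-1 \text{ for } 1\le j\le m\}.
\end{align*}
For $v\in V$, let $f_v$ be the circle map of degree $d$ induced, through $z=e^{2\pi ix}$, by the product
\begin{equation}\label{eq:B}
e^{2\pi i\eta_0}z^{k_0}\prod_{j=1}^m\Big(\frac{z-a_j}{1-\overline a_jz}\Big)^{k_j},\qquad |a_j|>1,
\end{equation}
with critical points $0=c_1\le\dots\le c_b\le1$ and $f_v(c_i)=v_i$, as constructed in Proposition~\ref{pro:family}.
\end{defi}

In both cases $f_v$ is understood to be constant when all the $v_i$, including $v_{b+1}$ (and $v_0$, for polynomials), are equal. The maps \eqref{eq:B} are those of \cite{FMSV}, conjugated by a rotation. The set $W$ contains every $v\in V$ with $v_{2j-1}-v_{2j}\le k_j-2$ for all $j$, so it contains any prescribed type once the $k_j$ are large. The parameters $v$ and $v+(1,\dots,1)$ give the same circle map.

The hyperplanes $\{v_i\in\Z\}$ and $\{v_i=v_{i+1}\}$ divide $W$ into compact convex polytopes. We call these polytopes and all their faces the \emph{cells} of $W$, and write $\Fo$ for the relative interior of a cell $F$. The vertices are the integer points of $W$. For polynomials the cells are simply the faces of $V$. The total variation
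\[
\Lambda(v)=\Var(f_v)=\sum_i|v_{i+1}-v_i|
\]
is an affine function on $V$. We put
\[
h(v)=h(f_v),\qquad h^*(v)=\log\max\{1,\Lambda(v)\}.
\]
Thus $h^*(v)$ is the entropy of the piecewise linear map with slopes $\pm\Lambda(v)$ and turning values $v$. Our main result is the following.

\begin{theo}\label{thm:main}
In either family, for every $\eps>0$ there is a homeomorphism $\Phi:W\to W$ which maps each cell onto itself and satisfies
\[
\big|\,h(f_{\Phi(v)})-\log\max\{1,\Lambda(v)\}\,\big|<\eps\qquad\text{for all }v\in W.
\]
In the circle case $\Phi$ commutes with $v\mapsto v+(1,\dots,1)$.
\end{theo}

One cannot take $\eps=0$, since already in the quadratic family the entropy is a positive constant on some parameter intervals. Since $\Phi$ preserves cells, the theorem applies to the maps with simple critical points and to each subfamily with prescribed critical multiplicities. Applied to two choices of $(k_1,\dots,k_m)$, it shows that on their common cells the two Blaschke-type models have the same entropy function, up to a homeomorphism and a small error. It also has consequences with no error term.

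\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(a)] For polynomials and $0\le s<s'\le\log(b+1)$, the set $\{v\in\inte V: s<h(v)<s'\}$ is homeomorphic to $\R^b$. Each nonempty isentrope has a basis of neighborhoods in $V$ which are closed balls.
\item[(b)] For Blaschke-type products, suppose that $\max\{1,|d|\}\le e^s<d+2(k_j-2)$ for all $j\ge1$. Then the isentrope $\{h=s\}$ has a basis of neighborhoods in $W/\Z$ which are homeomorphic to $\mathbb S^1\times[0,1]^{2m-1}$.
\end{itemize}
\end{corollary}

To prove Theorem~\ref{thm:main}, we first show that a continuous family of smooth multimodal maps can be replaced by a continuous family of model maps with nearly the same entropy (Theorem~\ref{thm:realize}). This is a version with parameters of the realization theorem of \cite{FMSV}, and it occupies Sections 4 to 6. Among smooth maps the entropy is easy to raise and lower, and we deduce that it has no topological obstruction on any cell (Proposition~\ref{pro:bands}). We then build $\Phi$ by induction on the dimension of the cells.

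\section{Parameters and critical values}

Let $S\supset I$ be the extended real line in the polynomial case and the unit circle in the Blaschke case. A quasiconformal homeomorphism $\psi$ of the sphere is \emph{admissible} if it fixes $0,1,\infty$, commutes with the reflection in $S$, and preserves the two sides of $S$. We denote its dilatation by $K(\psi)$. It induces an increasing homeomorphism of $\R$ fixing $0$ (the lift, in the circle case), and acts on $V$ coordinatewise. This action preserves each $\Fo$.

We put $\Pi_c(x)=\pm\prod_i(x-c_i)$ for polynomials, with the sign prescribed by the shape, and $\Pi_c(x)=\prod_i\sin\pi(x-c_i)$ on the circle. The interior of $V$ is treated in \cite{MTr,FMSV}. We need the families up to the boundary, so we give a proof.

\begin{pro}\label{pro:family}
There is a continuous family $f_v$, $v\in V$, as in Definitions \ref{def:pol} and \ref{def:bl}. On $\{\Lambda>0\}$ the critical points $c=c(v)$ are continuous, and the following hold.
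\begin{itemize}
\item[(a)] $f_v'=\lambda_v\varrho_v\Pi_{c}$, where $0<\lambda_v\le C$, the function $\varrho_v$ is positive on $\R$, and $\varrho_v^{\pm1}$ is holomorphic and bounded by $C$ in a strip around $\R$. The strip and $C$ do not depend on $v$.
\item[(b)] For each admissible $\psi$ there is an admissible $\tilde\psi$ with $\psi\circ f_v=f_{\psi(v)}\circ\tilde\psi$ on the sphere. In particular $K(\tilde\psi)=K(\psi)$.
\end{itemize}
\end{pro}

\begin{proof}
Let first $v\in\inte V$. For polynomials, $f_v$ exists and is unique \cite[Theorem 3.2]{MTr}. Polynomials of bounded degree which are bounded on $I$ form a precompact family, which gives (a) with $\varrho_v=1$, and gives continuity by uniqueness. Part (b) follows from uniqueness and the measurable Riemann mapping theorem.

In the circle case, take closed disks $D_0,\dots,D_m$, with the map $z^{k_0}$ on $D_0$ and $z^{-k_j}$ on $D_j$. Parametrize $\partial D_j$ by $y\in\R/k_j\Z$ so that the map is $e^{2\pi iy}$ there. For $j\ge1$, glue the arc $\gamma_j=[v_{2j-1},v_{2j}+k_j]$ of $\partial D_j$ to the arc $\gamma_j+k_1+\dots+k_{j-1}$ of $\partial D_0$. The result is a disk with a holomorphic map. Uniformize it so that the center of $D_0$ goes to $0$ and the initial point of $\gamma_1$ goes to $1$, and reflect. We get a map of the form \eqref{eq:B} with critical values $v$, whose poles $\beta_j=1/\overline a_j$ in the unit disk are the centers of the $D_j$. Nearby parameters give surfaces related by maps of dilatation close to $1$, so $f_v$ is continuous in $v$. An admissible map lifts to each $D_j$, compatibly with the gluings, which proves (b).

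Each $\gamma_j$ has length at least $1$. The interiors of $D_0$ and $D_j$, joined along an open arc of length $1$, form a hyperbolic surface which does not depend on $v$. By the Schwarz lemma, the $|\beta_j|$ are bounded away from $1$. Now
\begin{equation}\label{eq:der}
f_v'(x)=k_0-\sum_{j=1}^m k_j\frac{1-|\beta_j|^2}{|z-\beta_j|^2},\qquad z=e^{2\pi ix}.
\end{equation}
Its product with $\prod_j|z-\beta_j|^2$ is a trigonometric polynomial of degree at most $m$ with the $2m$ zeros $c_i$. This gives (a).

Let now $v\in\partial V$. If $\Lambda(v)=0$, the maps $f_{v'}$ tend to a constant as $v'\to v$. Otherwise, consider the set of limits of $(f_{v'},c(v'))$ as $v'\to v$ in $\inte V$. It is connected, because $V$ is convex. Each limit satisfies (a), and has the same degree on the sphere as the $f_{v'}$. Indeed, in the circle case the right side of \eqref{eq:der} has $2m$ zeros, so the limiting $\beta_j$ are distinct and nonzero. The critical values of the limit, and its values at $0,1,\infty$, are determined by $v$. Only finitely many rational maps of a given degree have these data, so the limit is unique, and we call it $f_v$. Part (b) passes to the limit, by compactness of admissible maps of bounded dilatation.
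\end{proof}

Until the end of Section~\ref{sec:bands} we fix a cell $F$ on which $\Lambda$ is not identically zero. The multiplicities of the critical points of $f_v$ are constant for $v\in\Fo$.

\begin{defi}
An \emph{$F$-map} is a map $g=f_v\circ\phi$, given together with the pair $(v,\phi)$, where $v\in\Fo$ and $\phi$ is an increasing homeomorphism of $I$ fixing $0$. Its critical set is $C(g)=\phi^{-1}\{c_1(v),\dots,c_b(v)\}$. It is \emph{regular} if $\phi$ is a $C^1$ diffeomorphism. A family of regular maps is \emph{continuous} if $v$ is continuous and $\phi$ is $C^1$-continuous.
\end{defi}

If $\Psi$ is an increasing homeomorphism of $I$ fixing $0$, then $\Psi g\Psi^{-1}$ is an $F$-map with critical values $\Psi(v)$, as one sees by inverting $f_{\Psi(v)}$ between consecutive critical points.

\begin{lem}\label{lem:regular}
A continuous family of maps $g_u$ of $I$, with critical values in $\Fo$ and the boundary behavior of the $f_v$, is a continuous family of regular maps if and only if $g_u'=w_u\Pi_{c(u)}$, with $c(u)$ continuous and $w_u(x)$ positive and jointly continuous. This property is preserved under conjugation by a $C^1$-continuous family of increasing diffeomorphisms fixing $0$.
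\end{lem}

\begin{proof}
Necessity and the last assertion follow from the chain rule. Conversely, suppose $g'(x)=\pm(x-c)^{e-1}\tilde w(x)$ near $c$, with $\tilde w$ positive and continuous. Then $g=g(c)\pm\xi^e$, where
\[
\xi(x)=(x-c)\Big(\int_0^1s^{e-1}\tilde w(c+s(x-c))\,ds\Big)^{1/e}.
\]
The derivative $\xi'=\tilde w\,(x-c)^{e-1}/(e\,\xi^{e-1})$ is positive and continuous in $(u,x)$. The same holds for $f_v$, and $\phi$ is locally the composition of one such coordinate with the inverse of the other.
\end{proof}

\section{Entropy and finite combinatorics}

We use two classical facts about continuous maps of the interval or the circle \cite{MSz}, \cite[Chapter 4]{ALM}. The entropy is lower semicontinuous in the uniform topology. For piecewise monotone maps, possibly with intervals of constancy,
\begin{equation}\label{eq:var}
h(g)=\lim_{n\to\infty}\tfrac1n\log\max\{1,\Var(g^n)\}.
\end{equation}
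For an $F$-map $g$, let $A_n(g)=\bigcup_{j=0}^ng^{-j}(C(g))$, and let $L_n(g)$ be the number of components of $I\setminus A_n(g)$. The map $g^n$ is injective on each component, so almost every point has at most $L_n(g)$ preimages. Hence
\begin{equation}\label{eq:laps}
\Var(g^n)\le L_n(g),\qquad h(g)\le\tfrac1n\log L_n(g).
\end{equation}
We call a sequence of $F$-maps $g_N$ \emph{tame} if there are $C$ and $\alpha_N\to1$ such that $|g_N(E)|\le C|E|^{\alpha_N}$ for all intervals $E$, and $|g_N(E)|\le C|E|^{2\alpha_N}$ when $E$ meets $C(g_N)$. The next lemma says that the entropy of a tame limit can be read off from finite combinatorics.

\begin{lem}\label{lem:tame}
Let $g_N$ be tame, with $g_N\to g$ uniformly and $C(g_N)\to C_\infty$. Then
\[
h(g)=\lim_{n\to\infty}\tfrac1n\log\ \limsup_{N\to\infty}L_n(g_N).
\]
\end{lem}

\begin{proof}
The variation is lower semicontinuous, so \eqref{eq:var} and \eqref{eq:laps} show that the lower limit in $n$ is at least $h(g)$. For the other inequality fix a large integer $L$ and take $\eta>0$ so small that the following hold. If $c\in C_\infty$ is not periodic for $g$, no $g$-orbit visits $B(c,2\eta)$ twice within $L$ steps. If $c\in C_\infty$ has period $p$, put $U=B(c,4\eta)$ and $G=g_N^p$. Then, for large $N$,
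\begin{equation}\label{eq:contr}
|G(E)|\le|E|/4\quad\text{for every interval } E\subset U \text{ meeting } Z:=A_{p-1}(g_N)\cap U.
\end{equation}
This is possible since tameness gives $|G(E)|\le C_p|E|^{3/2}$. In particular $G(U)\subset U$, and $G$ has a fixed point $z\in U$.

We claim that $\#(A_n(g_N)\cap U)$ is bounded by a polynomial in $n$, uniformly for large $N$. Let $r_1<\dots<r_R$ be the nonzero distances from $z$ to the points of $Z\cup G^{-1}(z)$ in $U$. Their number is bounded. The points $z$ and $z\pm r_i$ cut $U$ into intervals, each described by its side of $z$ and an index measuring its distance from $z$. Since $G$ is injective within distance $\dist(z,Z)$ of $z$, every $U\cap[z-r_i,z+r_i]$ meets $Z$, and so is mapped into itself by \eqref{eq:contr}. Thus the index does not increase along orbits. Moreover, the side of $G(x)$ is determined by the interval containing $x$. So there are at most $2(n+2)^{R+1}$ itineraries of length $n+1$ through these intervals. Two points with the same itinerary are not separated by $\bigcup_{j\le n}G^{-j}(Z)\supset A_n(g_N)\cap U$. This proves the claim.

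Take an $(n+1,\eta/2)$-spanning set for $g$ with at most $e^{n(h(g)+o(1))}$ points. For large $N$, every $g_N$-orbit stays, up to time $n$, within $\eta$ of the $g$-orbit of one of these points, say $x$. Let $j_0$ be the first time at which $g^j(x)$ is within $2\eta$ of a periodic point of $C_\infty$, or $n+1$ if there is no such time $j\le n$. Before $j_0$, the ball $B(g^j(x),\eta)$ meets $C(g_N)$ at most $b(n/L+1)$ times. So the points following $x$ and lying outside $A_n(g_N)$ fall into at most $(b+1)^{b(n/L+1)}$ classes, according to their positions relative to $C(g_N)$ before time $j_0$. The short interval spanned by a class avoids $A_{j_0-1}(g_N)$, and, if $j_0\le n$, it is mapped monotonically into $U$ by $g_N^{j_0}$. By the claim, it meets only polynomially many components of $I\setminus A_n(g_N)$. The upper limit in $n$ is therefore at most $h(g)+b\log(b+1)/L$, and $L$ is arbitrary.
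\end{proof}

For $v\in\Fo$ and $M\ge1$, let $\mathcal L_M(v)$ be the convex set of Lipschitz maps $g$ of $I$, with the boundary behavior of $f_v$, such that $g'=wf_v'$ with $0\le w\le M$ and the vector of values $g(c_i(v))$ lies in $F$.

\begin{corollary}\label{cor:cont}
If $g_N$ is tame and $g_N\to g$ uniformly, then $h(g_N)\to h(g)$. The entropy is continuous on $W$. It is uniformly continuous on $\bigcup_{v\in Q}\mathcal L_M(v)$ for every compact $Q\subset\Fo$.
\end{corollary}

\begin{proof}
The first assertion follows, along subsequences, from Lemma~\ref{lem:tame}, \eqref{eq:laps} and lower semicontinuity. Any sequence $f_{v_N}$ with $v_N\in\Fo$ is tame, and constant maps have zero entropy, which gives the second. The union in the third assertion is compact. Suppose that $g_N\in\mathcal L_M(v_N)$ and $g_N\to g$. By lower semicontinuity there are $t_N\to0$, $t_N>0$, such that $\hat g_N=(1-t_N)g_N+t_Nf_{v_N}$ has entropy at least $h(g_N)-1/N$. The sequence $\hat g_N$ is tame, so $\limsup h(g_N)\le h(g)$.
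\end{proof}

\section{A Thurston operator for infinite combinatorics}

Fix an integer $N\geq1$ and write $A(g)=A_N(g)$. For an $F$-map $g=f_v\circ\phi$, let
\[
K(g)=\min\{K(\psi):\ \psi\text{ is admissible and }\psi=\phi\text{ on }A(g)\}.
\]
All competitors are isotopic relative to $\hat A(g)=A(g)\cup\{0,1,\infty\}$, by Alexander's trick on each side of $S$. By Teichm\"uller's theorem \cite{Hu}, their isotopy class contains a unique map $\psi$ of least dilatation. Unless it is the identity, its Beltrami coefficient is $\mu=k\,\overline q/|q|$, where $0<k<1$ and $q$ is a rational quadratic differential with simple poles in $\hat A(g)$. By uniqueness, $\psi$ and $q$ are symmetric, so $\psi$ is admissible. Conversely, any map with such a coefficient is uniquely extremal in its class relative to the poles of $q$. Both $\psi$ and $\mu$ (in measure) depend continuously on the sets $\hat A(g)$ and $\phi(\hat A(g))$, as long as no points collide.

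For $0\le s\le1$, let $\psi^s$ be the admissible map with coefficient $s\mu$. We define
\[
T^sg=\psi^s\circ g\circ(\psi^s)^{-1},\qquad T=T^1,\qquad T^{n+s}g=T^s(T^ng).
\]
Note that the critical values of $g$ are not required to lie in $A(g)$. They are moved by $\psi$ along with all other points.

\begin{lem}\label{lem:mono}
We have $K(T^sg)\le K(g)$ for $0\le s\le1$.
\end{lem}

\begin{proof}
By Proposition~\ref{pro:family}(b), $T^sg=f_{\psi^s(v)}\circ\big(\widetilde{\psi^s}\circ\phi\circ(\psi^s)^{-1}\big)$. On $A(T^sg)=\psi^s(A(g))$ we may replace $\phi$ by $\psi$. The resulting admissible map has dilatation at most $K(\psi^s)\,K(\psi\circ(\psi^s)^{-1})=K(\psi)$.
\end{proof}

In a family of maps, points of $A(g)$ collide and disappear. The next lemma is what allows us to pass through these events.

\begin{lem}\label{lem:usc}
The function $K$ is upper semicontinuous on regular maps.
\end{lem}

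\begin{proof}
Let $g_j=f_{v_j}\circ\phi_j\to g=f_v\circ\phi$, and let $\eps>0$. The sets $A(g_j)$ accumulate only on $A(g)$. Replace the coefficient of the extremal map $\psi$ of $g$ by zero on small disks around the points $a\in\hat A(g)\cap I$. This gives an admissible map, as close to $\psi$ as we wish and conformal near those points. Postcompose it with radial stretchings of dilatation less than $1+\eps$, supported in tiny disks and spread over annuli of large modulus, so as to make the derivative at each $a$ equal to $\phi'(a)$. Call the result $\chi$.

Let $\theta_j$ be the piecewise linear homeomorphism of $I$ sending $\chi(x)$ to $\phi_j(x)$ for $x\in\hat A(g_j)\cap I$. Between points close to the same $a$ its slopes tend to $1$, since $\phi_j\to\phi$ in $C^1$. Between points close to different $a$'s they are within $\eps$ of $1$ for large $j$, since $\chi$ is close to $\psi$. Extend $\theta_j$ by $x+iy\mapsto\theta_j(x)+iy$, with $\theta_j$ the identity outside $[0,1]$ in the polynomial case. Then $\theta_j\circ\chi$ is a competitor for $g_j$, of dilatation at most $(1+O(\eps))K(g)$.
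\end{proof}

\section{Convergence of the dilatation}

This section is devoted to the following theorem, in which nothing is assumed about the critical orbits of $g$.

\begin{theo}\label{thm:conv}
For every $F$-map $g$, we have $K(T^ng)\to1$ as $n\to\infty$.
\end{theo}

Write $g_n=T^ng$, let $f_n$ be the model map with the critical values of $g_n$, and let $\psi_n$ be the extremal map of $g_n$, with differential $q_n$. Let $a_n\in A(g_n)$ be the point corresponding to $a\in A(g)$. By construction,
\begin{equation}\label{eq:rel}
\psi_n\circ f_n=f_{n+1}\circ\tilde\psi_n,\qquad \psi_{n+1}=\tilde\psi_n\text{ on }\hat A(g_{n+1}),\qquad f_n(a_{n+1})=g_n(a_n).
\end{equation}
If $a\in C(g)$, then $a_{n+1}$ is a critical point of $f_n$. Otherwise $g(a)\in A(g)$ and $g_n(a_n)=(g(a))_n$. Every $a\in A(g)$ reaches $C(g)$ in at most $N$ steps.

We do not claim that the marked points stay apart. We show instead that the $\psi_n$ distort all scales by a bounded amount. Throughout this section admissible maps have dilatation at most $K(g)$, so they are uniformly quasisymmetric on $\R$ (on bounded sets). Constants depend only on the family, $N$ and $K(g)$. For $x\in I$ put
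\[
\ell^\psi_x(r)=\log\frac{|\psi([x-r,x+r])|}{r},\qquad
\Omega(\psi,x)=\sup_{0<r,r'\le1/8}|\ell^\psi_x(r)-\ell^\psi_x(r')|.
\]
The function $\ell^\psi_x$ is $O(1)$ when $r\asymp1$, and changes by $O(1)$ when $r$ changes by a bounded factor. Let $z_x$ be the M\"obius coordinate centered at $x$ which is given on $S$ by $y\mapsto y-x$ for polynomials, and by $y\mapsto\pi^{-1}\tan\pi(y-x)$ on the circle. Let $D(x,r)$ be the round disk in this coordinate with diameter $(x-r,x+r)$.

\begin{lem}\label{lem:annulus}
Let $\psi$ be admissible with coefficient $k\,\overline q/|q|$ as above. Suppose that $q$ has no zeros or poles in $D(x,r_2)\setminus\overline{D(x,r_1)}$, where $0\le r_1<r_2\le1/8$, and let $\nu$ be the number of zeros minus the number of poles in $D(x,r_2)$. Then
\[
\ell^\psi_x(r')-\ell^\psi_x(r)=(\beta-1)\log(r'/r)+O(1)\qquad(r_1<r,r'<r_2),
\]
where $\beta=1$ if $\nu\ne-2$, and $\beta=K(\psi)^{\pm1}$ if $\nu=-2$.
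\end{lem}

\begin{proof}
In the coordinate $z=z_x$, the differential $q$ is a real rational function of bounded degree. Factoring it, we see that on the annulus the coefficient of $\psi$ differs from $\mu_0=\pm k(\overline z/|z|)^\nu$ by $O(r_1/|z|+|z|/r_2)$. A homeomorphism with coefficient $\mu_0$ is
\[
\psi_0(z)=z\big(1\pm k(\overline z/|z|)^{\nu+2}\big)^{2/(\nu+2)}\quad(\nu\ne-2),\qquad \psi_0(z)=z|z|^{\beta-1}\quad(\nu=-2).
\]
In both cases $|\psi_0(z)|\asymp|z|^\beta$. So the pointwise dilatation $K_\chi$ of $\chi=\psi\circ\psi_0^{-1}$ satisfies $\iint(K_\chi(w)-1)|w|^{-2}=O(1)$ over the image of the annulus. By the length--area inequality of Teichm\"uller and Wittich \cite[V.6]{LV}, this integral bounds the change under $\chi$ of the modulus of any concentric round subannulus. Finally, up to $O(1)$, the modulus of $\psi(D(x,r')\setminus\overline{D(x,r)})$ is $1/2\pi$ times the logarithm of the ratio of the lengths of $\psi([x-r',x+r'])$ and $\psi([x-r,x+r])$.
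\end{proof}

The next two lemmas control $\Omega$ under the two operations in \eqref{eq:rel}: passing to the extremal map, and lifting.

\begin{lem}\label{lem:extremal}
For every $x\in I$ and $a\in A(g)$,
\[
\Omega(\psi_n,x)\le\max_{a'\in A(g)}\Omega(\psi_n,a'_n)+O(1)<\infty,\qquad
\Omega(\psi_{n+1},a_{n+1})\le\Omega(\tilde\psi_n,a_{n+1})+O(1).
\]
\end{lem}

\begin{proof}
The zeros and poles of $q_n$ divide the radii around a given center into boundedly many ranges as in Lemma~\ref{lem:annulus}. On radii for which the disk contains at most one point of $\hat A(g_n)$ we have $\nu\ge-1$, so $\ell$ is constant up to $O(1)$. This gives finiteness. If $a'_n$ is a point of $A(g_n)$ nearest to $x$, it also applies to $\ell_x(r)$ for $r<\dist(x,a'_n)$. For larger $r$ we have $\ell_x(r)=\ell_{a'_n}(r)+O(1)$. This proves the first inequality.

For the second, center at $a_{n+1}$. The functions $\ell$ of $\psi_{n+1}$ and of $\tilde\psi_n$ agree up to $O(1)$ at $r=1/8$. They also do so at each radius which is the distance to another marked point, since the two maps agree at both points. Between two consecutive such radii no pole enters the disk, so $\nu$ is nondecreasing and equals $-2$ on at most one range. There the function $\ell$ of $\psi_{n+1}$ is thus monotone up to $O(1)$, and lies between its end values up to $O(1)$. Below the smallest such radius it is constant up to $O(1)$.
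\end{proof}

\begin{lem}\label{lem:lift}
If $\psi\circ f_v=f_{\psi(v)}\circ\tilde\psi$ and $f_v$ has local degree $e$ at $x\in I$, then
\[
\Omega(\tilde\psi,x)\le e^{-1}\,\Omega(\psi,f_v(x))+O(1).
\]
\end{lem}

\begin{proof}
Put $r_i=\dist(x,c_i)$. By Proposition~\ref{pro:family}(a), every interval $E\ni x$ of bounded length satisfies
\begin{equation}\label{eq:size}
|f_v(E)|\asymp\lambda_v|E|\prod_i\max(|E|,r_i).
\end{equation}
Apply this to $E=[x-r,x+r]$, and apply the same estimate for $f_{\psi(v)}$ to $\tilde\psi(E)$. Writing $\tilde\ell=\ell^{\tilde\psi}_x$ and using quasisymmetry, we get
\[
\ell^\psi_{f_v(x)}\big(|f_v(E)|\big)=\log\frac{\lambda_{\psi(v)}}{\lambda_v}+H(r)+O(1),\qquad H(r):=\tilde\ell(r)+\sum_i\tilde\ell(\max(r,r_i)).
\]
So the oscillation of $H$ on $(0,1/8]$ is at most $\Omega(\psi,f_v(x))+O(1)$. On an interval of radii containing no $r_i$, the increment of $\tilde\ell$ is the increment of $H$ times the weight $1/(1+\#\{i:r_i\le r\})$. This weight is monotone in $r$ and at most $1/e$. Summation by parts shows that every increment of $\tilde\ell$ is at most $1/e$ times the oscillation of $H$.
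\end{proof}

\begin{pro}\label{pro:bounded}
The numbers $\Omega(\psi_n,x)$ are bounded, uniformly in $n\ge0$ and $x\in I$.
\end{pro}

\begin{proof}
Let $\omega_n=\max_a\Omega(\psi_n,a_n)$. By \eqref{eq:rel} and Lemmas \ref{lem:extremal} and \ref{lem:lift},
\[
\Omega(\psi_{n+1},a_{n+1})\le
\begin{cases}
\Omega(\psi_n,(g(a))_n)+O(1), & a\notin C(g),\\
\tfrac12\omega_n+O(1), & a\in C(g).
\end{cases}
\]
Hence $\omega_{n+1}\le\omega_n+O(1)$. Following each $a$ until it reaches $C(g)$, we get $\omega_{n+N+1}\le\frac12\omega_n+O(1)$. So $\omega_n$ is bounded, and Lemma~\ref{lem:extremal} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Suppose that $K(g_n)$ decreases to $K_\infty>1$. We pass to subsequences finitely many times without changing the notation. A \emph{frame} is a sequence of coordinates on the sphere. It is either the standard coordinate (the \emph{global} frame), or $z_{x_n}/r_n$ with $x_n\in I$ and $r_n\to0$ (a \emph{local} frame). In a frame, positive multiples of the $q_n$ converge to a nonzero rational differential $q$, locally uniformly outside a finite set. The poles of $q$ are limits of points of $\hat A(g_n)$. We say that the frame is \emph{good} if all poles of $q$ on the sphere are simple. In that case there are at least four of them.

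\smallskip
\emph{Step 1: there is a good frame.} Start with the global frame. A multiple pole of $q$ is the limit of a cluster of zeros and poles of $q_n$ containing at least two marked points, so it lies in $I$. It cannot be a double pole. Otherwise there would be annuli of unbounded modulus around a marked point with $\nu=-2$, and Lemma~\ref{lem:annulus} would contradict Proposition~\ref{pro:bounded}, since $|\beta-1|\ge1-1/K_\infty$. So the cluster has total order $\nu\le-3$. Take the local frame centered at one of its poles, with $r_n$ the diameter of the cluster. The new limit has order $-\nu-4\ge-1$ at infinity, and the cluster splits into smaller ones. If there is still a multiple pole, we repeat the argument. The process stops.

\smallskip
\emph{Step 2: a good frame for $q_n$ gives one for $q_{n-1}$.} Let $q$ be the limit in a good frame. We choose a frame in the range of $f_{n-1}$ in which $f_{n-1}$ converges to a nonconstant rational map $p$.

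If the given frame is local, take the local frame centered at $f_{n-1}(x_n)$ with scale $|f_{n-1}([x_n-r_n,x_n+r_n])|$. By Proposition~\ref{pro:family}(a) and \eqref{eq:size}, $p$ is a nonconstant polynomial. Its critical points are the finite limits of those of $f_{n-1}$. If the given frame is global and $f_{n-1}\to f_v$ with $\Lambda(v)>0$, take the global frame, so that $p=f_v$. If instead the $f_{n-1}$ tend to a constant, take the local frame centered at $f_{n-1}(0)$ with scale $|f_{n-1}(I)|$. The rescaled maps have bounded degree, so they converge to a rational map outside a finite set. It is not constant, since on $I$ they are uniformly Lipschitz and have images of length comparable to $1$.

Let $q'$ be the limit of $q_{n-1}$ in the new frame. Now view $\psi_n$ and $\tilde\psi_{n-1}$ in the given frame. If this frame is local, postcompose both with the same M\"obius map, carrying $S$ to the real line, so that they fix three marked points which tend to distinct finite poles of $q$. The two sequences converge to symmetric $K_\infty$-quasiconformal maps, with coefficients $k\,\overline q/|q|$ and $k\,\overline{p^*q'}/|p^*q'|$, where $k=(K_\infty-1)/(K_\infty+1)$. By \eqref{eq:rel} the limits agree at the poles of $q$, and by symmetry they are isotopic relative to these poles. The first one is uniquely extremal, so they coincide. Therefore
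\begin{equation}\label{eq:pull}
q=\text{const}\cdot p^*q'.
\end{equation}
The pull-back of a multiple pole is a multiple pole, so the new frame is good.

\smallskip
\emph{Step 3: counting poles.} Repeating Step 2, we get chains of good frames, for $q_n,q_{n-1},q_{n-2},\dots$, of any prescribed length. A local frame is always followed by a local one. We show that runs of local frames and runs of global frames have bounded length, which is a contradiction.

If $p$ in \eqref{eq:pull} is a polynomial of degree $e$ and $q'$ has $l\ge3$ finite poles, then $q$ has at least
\[
el-2(e-1)=l+(e-1)(l-2)
\]
finite poles. So the number of finite poles does not increase along the chain, and it drops when $e\ge2$. This bounds the global runs in the polynomial case. In a local frame, some finite pole is the limit of points $a_n$ with $a\in A(g)$, because there are at least three finite poles. By \eqref{eq:rel}, the points corresponding to $g(a),g^2(a),\dots$ have finite limits in the following frames, until a critical point is reached. So $e\ge2$ at least once in any $N+1$ steps. This bounds the local runs.

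It remains to consider a global run in the circle case. Here $p=f_v$ has degree $D=\sum_{j\ge0}k_j>m+1$ and is critical at $0$ and $\infty$. Hence, in all frames of the run but the last, the poles lie on the unit circle. The only critical points of $p$ over the unit circle are the $2m$ on it, counted with multiplicity. So if $q'$ has $l\ge4$ poles on the circle, then $q$ has at least $Dl-4m>l$ poles. Again the run is bounded.
\end{proof}

\section{Proof of main theorem}

\subsection{Realizing families}

We first put the operator $T$ into families.

\begin{theo}\label{thm:realize}
Let $g_u$ be a continuous family of regular $F$-maps, parametrized by a closed ball $X$, such that $g_u=f_{v(u)}$ for $u\in\partial X$. For every $\eps>0$, the map $v$ has a continuous extension $X\to\Fo$ with $|h(f_{v(u)})-h(g_u)|<\eps$ for all $u\in X$.
\end{theo}

\begin{proof}
Fix $N$. We claim that, after conjugating the $g_u$ by a continuous family of $C^1$ diffeomorphisms, equal to the identity on $\partial X$, we may assume that $K(g_u)<1+1/N$ on $X$.

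Give $x\in\hat A(g_u)\cap I$ a weight, equal to the sum of the local degrees of $g_u^j$ at $x$ over those $j\le N$ with $g_u^j(x)\in C(g_u)$, plus $1$ if $x$ is one of the three base points. Here the local degree of $f_v\circ\phi$ at $x$ is that of $f_v$ at $\phi(x)$. Since $f_v$ is holomorphic, the total weight near $x$ cannot increase under a small change of $u$. So the total weight of $\hat A(g_u)\cap I$ is bounded and upper semicontinuous. Where it is constant, $\hat A(g_u)$ is continuous in the Hausdorff metric, and its cardinality is lower semicontinuous. Order the pairs (weight, cardinality) first by decreasing weight and then by increasing cardinality. We obtain closed sets
\[
\partial X=X_0\subset X_1\subset\dots\subset X_r=X
\]
such that on $X_i\setminus X_{i-1}$ the points of $\hat A(g_u)$ move continuously without collisions. These sets do not change when we conjugate the family.

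On $X_0$ we have $K=1$. Suppose that $K(g_u)<1+1/N$ on $X_{i-1}$. By Lemma~\ref{lem:usc}, the set $Y=\{u\in X_i:K(g_u)\ge1+1/N\}$ is a compact subset of $X_i\setminus X_{i-1}$. On $X_i\setminus X_{i-1}$ the map $T^tg_u$, the homeomorphism conjugating $g_u$ to it, and $K(T^tg_u)$ are continuous in $(u,t)$. By Lemma~\ref{lem:mono}, Theorem~\ref{thm:conv} and Dini's theorem, there is an $n$ with $K(T^ng_u)<1+1/N$ on $Y$. Choose a continuous $t:X_i\to[0,n]$, equal to $n$ on $Y$ and with compact support in $X_i\setminus X_{i-1}$. Let $\Psi_u$ be the homeomorphism of $I$ conjugating $g_u$ to $T^{t(u)}g_u$. By Lemma~\ref{lem:mono},
\[
K(\Psi_ug_u\Psi_u^{-1})<1+1/N\qquad\text{for all }u\in X_i .
\]
On the support of $t$, this inequality persists under uniformly small changes of $\Psi_u$. We may therefore smooth $\Psi_u$ by convolution with an even kernel, which leaves the identity unchanged. (On $[0,1]$ we first extend by odd reflections, and on the circle we subtract the value at $0$ afterwards.) The increasing diffeomorphisms fixing $0$ form a convex set, so the smoothed family extends continuously to $X$. Conjugating by it and using Lemma~\ref{lem:regular}, we complete the induction and prove the claim.

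Write the conjugated maps as $f_{v_N(u)}\circ\phi_u$. Then $v_N$ is a continuous extension of $v$. Replacing $\phi_u$ by the extremal map $\psi_u$, we get an $F$-map $G_{N,u}=f_{v_N(u)}\circ\psi_u$. It agrees with the conjugated map on the marked points, and it maps each interval between them monotonically onto the same image. By induction on $n$, the two maps have the same sets $A_n$ for $n\le N$. Hence
\begin{equation}\label{eq:same}
L_n(G_{N,u})=L_n(g_u)\qquad(n\le N).
\end{equation}

We show that $v_N$ has the required property for large $N$. If not, there are points $u_N$ where it fails, for infinitely many $N$. Pass to a subsequence along which $u_N\to u$, $v_N(u_N)\to v_\infty\in F$, and the critical sets converge. The maps $\psi_{u_N}$ tend to the identity, and they are H\"older with exponent tending to $1$ and bounded constant. So $G_{N,u_N}$ is tame and tends to $f_{v_\infty}$. The sequence $g_{u_N}\to g_u$ is tame as well. Lemma~\ref{lem:tame} and \eqref{eq:same} give $h(f_{v_\infty})=h(g_u)$, and Corollary~\ref{cor:cont} gives a contradiction.
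\end{proof}

\subsection{The entropy on a cell}\label{sec:bands}

We say that $g_1$ is a \emph{truncation} of $g_2$ if $g_1$ is locally constant on the set $\{g_1\ne g_2\}$. Then $g_1^n$ is a truncation of $g_2^n$. For Lipschitz piecewise monotone maps it follows that $\Var(g_1^n)\le\Var(g_2^n)$, and so $h(g_1)\le h(g_2)$ by \eqref{eq:var}. We also note that if all turning values of $g$ are integers (and its boundary values too, on the interval), then almost every point has exactly $\Var(g)$ preimages, so
\begin{equation}\label{eq:integer}
h(g)=\log\max\{1,\Var(g)\}.
\end{equation}
In particular $h=h^*$ at the vertices of $W$.

\begin{pro}\label{pro:bands}
For every cell $F$ we have $h(F)=h^*(F)$. For every open interval $J$, the set $F\cap h^{-1}(J)$ is empty or contractible.
\end{pro}

\begin{proof}
This is trivial if $\Lambda=0$ on $F$, so we assume otherwise. Let $v:X\to\Fo$ be a continuous map of a closed ball, and write $f_u=f_{v(u)}$. We construct maps $g_{u,t}\in\mathcal L_M(v(u))$, for some $M$, which are continuous in $(u,t)\in X\times[-1,1]$ and whose entropy is nondecreasing in $t$.

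Fix a small $\eta>0$. Let $c$ be a local maximum of $f_u$ whose value is not an integer, and let $E_c$ be the interval around $c$ on which $f_u\ge f_u(c)-\eta$. These intervals are disjoint and contain no other critical point and no point of $f_u^{-1}(\Z)$. On $E_c$, stretch the graph vertically above the level $f_u(c)-\eta$ until it reaches $\lceil f_u(c)\rceil$. For $0\le t\le1$, cut off the stretched graph at the level $(1-t)(f_u(c)-\eta)+t\lceil f_u(c)\rceil$. Proceed symmetrically at the local minima with non-integer values, and leave $f_u$ unchanged elsewhere. This defines $g_{u,t}$ for $t\ge0$. The map $g_{u,0}$ lies in $\mathcal L_1(v(u))$ and is within $\eta$ of $f_u$, and all turning values of $g_{u,1}$ are integers.

For $t\le0$, cut $I$ at the points of $f_u^{-1}(\Z)$, which move continuously with $u$. Each piece $[p,p']$ is mapped into an interval $[n,n+1]$. Suppose that at least one of $p,p'$ is mapped to $n$. Extend $g_{u,0}|_{[p,p']}$ to $\R$ by constants, and put
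\[
g_{u,t}(x)=\max_{E\ni x,\ |E|=-t}\ \min_E\,g_{u,0},
\]
the maximum being over closed intervals. If both ends are mapped to $n+1$, exchange $\max$ and $\min$. If $f_u^{-1}(\Z)$ is empty, apply the formula to the periodic lift. The formula removes from each set $\{g_{u,0}\ge y\}$ the components of length less than $-t$. So it keeps the values at $p$ and $p'$, it is monotone in $t$, and $g_{u,t}$ is locally constant wherever it differs from $g_{u,0}$. The map $g_{u,-1}$ is monotone on each piece, or constant if there are no cuts.

On each of the intervals $[-1,0]$ and $[0,1]$, earlier maps are truncations of later ones. So $h(g_{u,t})$ is nondecreasing in $t$, and it is continuous by Corollary~\ref{cor:cont}. The variations $\Lambda_\pm$ of $g_{u,\pm1}$ are integers which depend only on $F$, and they belong to $\Lambda(F)$. By \eqref{eq:integer}, for every $u$ the entropy runs through the same interval
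\[
H=[\log\max\{1,\Lambda_-\},\ \log\max\{1,\Lambda_+\}]\subset h^*(F).
\]
Letting $\eta\to0$ we get $h(\Fo)\subset H$, hence $h(F)\subset h^*(F)$. The reverse inclusion holds because $h(F)$ is connected and $h^*$ takes its extreme values at vertices.

Now consider a map of a sphere $\partial X$ into $F\cap h^{-1}(J)$. After a small homotopy it takes values in $\Fo$, and we extend it to $v:X\to\Fo$ by convexity. Take $\eta$ so small that, for $u\in\partial X$, all maps on the segment from $f_u$ to $g_{u,0}$ have entropy in $J$. The set $\{(u,t):h(g_{u,t})\in J\}$ is open, and its fiber over each $u$ is a nonempty interval. A partition of unity gives a continuous section $t(u)$ which vanishes on $\partial X$.

We approximate $g_{u,t(u)}$ by regular maps. First replace it by $(1-\delta)g_{u,t(u)}+\delta f_u$. This map has critical values in $\Fo$ and derivative $w_uf_u'$ with $\delta\le w_u\le M$. Then mollify $w_u$ at a scale much smaller than $\delta$. Restore the critical values by adding to $w_u$ small multiples of tent functions supported between consecutive critical points or endpoints. The new factor $w_u$ is positive, jointly continuous and at most $M+1$. By Lemma~\ref{lem:regular} and Corollary~\ref{cor:cont}, for small $\delta$ we obtain a continuous family of regular maps with entropy in $J$. For $u\in\partial X$, the segment joining this map to $f_u$ also consists of regular maps with entropy in $J$. We attach these segments to $X$ as a collar.

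Theorem~\ref{thm:realize} now extends the given sphere to a ball in $F\cap h^{-1}(J)$. So this open subset of a polytope has trivial homotopy groups, and it is contractible if it is not empty.
\end{proof}

\subsection{The change of parameters}

We use the following theorems on manifolds.

\begin{itemize}
\item[(T1)] In a piecewise linear $3$-manifold, a null-homotopic simple polygon in the boundary bounds a properly embedded piecewise linear disk (Dehn's lemma \cite{Pa}).
\item[(T2)] A bicollared $(k-1)$-sphere in $\R^k$ is carried to the unit sphere by a homeomorphism of $\R^k$, and a compact $k$-manifold in $\R^k$ whose boundary is a sphere is a ball. An increasing union of open $k$-balls is homeomorphic to $\R^k$ (Brown \cite{Br1,Br2,Br3}).
\item[(T3)] For $k\ge4$, a contractible open piecewise linear $k$-manifold with a basis of simply connected neighborhoods of infinity is homeomorphic to $\R^k$ (Stallings \cite{St} for $k\ge5$, Freedman \cite{Fr} for $k=4$).
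\item[(T4)] For $k\ge4$, a closed, locally flat copy of $\R^{k-1}$ in $\R^k$ is carried to a hyperplane by a homeomorphism of $\R^k$ (Cantrell, see \cite{CKS}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider numbers $0<s_1<\dots<s_r$ and disjoint open intervals $J_i\ni s_i$ whose closures contain no logarithm of a positive integer. We prove by induction on $k$ that, for all such data, there is a homeomorphism $\Phi$ of the $k$-skeleton of $W$, preserving cells, such that
\begin{equation}\label{eq:star}
h^*(v)\le s_i\ \Longrightarrow\ h(\Phi(v))<\sup J_i,\qquad
h^*(v)\ge s_i\ \Longrightarrow\ h(\Phi(v))>\inf J_i .
\end{equation}
We take $\Phi$ piecewise linear on the $2$-skeleton. In the circle case we work with one cell from each orbit of the translation by $(1,\dots,1)$. The theorem follows by taking $k=b$, with short intervals $J_i$ and with the $s_i$ sufficiently dense in a long enough range.

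On the vertices $\Phi$ is the identity. Let $F$ be a $k$-cell, with $\Phi$ already defined on $\partial F$. The endpoints of $h(F)=h^*(F)$ are logarithms of integers. If $s_i\notin h(F)$, then \eqref{eq:star} holds on $F$ for any extension of $\Phi$.

Suppose that $s=s_i\in h(F)$, and write $J=J_i$. The set $F\cap\{h^*=s\}$ is a hyperplane section of $F$ containing no vertex. Hence
\[
\Sigma'=\Phi(\partial F\cap\{h^*=s\})\subset h^{-1}(J)
\]
is a bicollared $(k-2)$-sphere, which splits $\partial F$ into the balls $D_\pm=\Phi(\partial F\cap\{\pm(h^*-s)\ge0\})$. Put
\[
Y_-=F\cap\{h\le\inf J\},\qquad Y_+=F\cap\{h\ge\sup J\}.
\]
By Proposition~\ref{pro:bands}, these sets are nested intersections of continua, so they are connected. Each contains a vertex, and $Y_\pm\cap\partial F\subset\inte D_\pm$ by \eqref{eq:star}.

\smallskip
\emph{Claim. There is a properly embedded, locally flat $(k-1)$-ball $\Sigma\subset F\cap h^{-1}(J)$ with boundary $\Sigma'$.}

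\smallskip
The set $F\cap h^{-1}(J)$ is contractible. For $k=1$ we take any point in it, for $k=2$ a polygonal arc, and for $k=3$ we apply (T1).

Let $k\ge4$, put $a=\inf J$, and consider the contractible manifold $M=F\cap\{h>a\}$. Applying the induction hypothesis to short intervals approaching $a$ from above, we see that $\partial M=\partial F\cap\{h>a\}$ is an increasing union of open balls. By (T2), $\partial M$ is homeomorphic to $\R^{k-1}$. The sets $M_\delta=F\cap\{a<h<a+\delta\}$, for small $\delta$, are contractible and form a basis of neighborhoods of infinity in $M$. Moreover, $\partial M_\delta$ is connected. Indeed, its nonempty intersections with the facets of $F$ are connected by Proposition~\ref{pro:bands}, and all of them meet the $(k-2)$-sphere which the induction hypothesis provides for the interval $(a,a+\delta)$.

It follows that the double of $M$ along its boundary is contractible and, by van Kampen's theorem, that the doubles of the $M_\delta$ are simply connected. By (T3) the double of $M$ is $\R^k$, and by (T4) we may identify $M$ with $\R^{k-1}\times[0,\infty)$. By (T2) we may assume that $D_+$ is the unit disk of $\R^{k-1}\times\{0\}$. The compact set $Y_+$ meets the boundary only in the open unit disk. So, for large $L$, it is contained in $\{(x,y):|x|<1+Ly,\ 0\le y<L\}$. The frontier of this set in $M$ is a locally flat ball with boundary $\Sigma'$, contained in $M\setminus Y_+=F\cap h^{-1}(J)$. This proves the claim.

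\smallskip
The ball $\Sigma=\Sigma_i$ cuts $F$ into two pieces, containing $D_-$ and $D_+$. Since the sets $Y_\pm$ are connected, $Y_-$ lies in the first and $Y_+$ in the second. In particular, the balls $\Sigma_i$ obtained for the various $s_i\in h(F)$ are disjoint and occur in the order of the $s_i$. Extend $\Phi$ by coning to homeomorphisms $F\cap\{h^*=s_i\}\to\Sigma_i$. The $\Sigma_i$ cut $F$ into compact $k$-manifolds. The boundary of each is the image under $\Phi$ of the boundary of one of the convex slabs into which the hyperplanes $\{h^*=s_i\}$ cut $F$. By (T2) these manifolds are balls, and we extend $\Phi$ over each slab by coning again. The position of $Y_\pm$ relative to $\Sigma_i$ gives \eqref{eq:star}. This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\Phi$ be given by Theorem~\ref{thm:main}, for a small $\eps$. In case (a), the image under $\Phi$ of the convex open set $\inte V\cap\{s+\eps<h^*<s'-\eps\}$ is an open ball in $\inte V\cap\{s<h<s'\}$. It contains any given compact subset of the latter when $\eps$ is small. The first assertion follows from (T2).

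In both cases, $\Phi(\{|h^*-s|\le2\eps\})$ is a neighborhood of the isentrope $\{h=s\}$ and is contained in $\{|h-s|<3\eps\}$. For polynomials, $\{|h^*-s|\le2\eps\}$ is a convex body. In the circle case $\Lambda=d+2\sum_j(v_{2j-1}-v_{2j})$. So, under the hypothesis of (b), the set $\{v\in V:|h^*(v)-s|\le2\eps\}$ lies in $W$, and it is the product of the line $\R(1,\dots,1)$ with a convex body of dimension $2m-1$.
\end{proof}

\end{document}
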